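\documentclass[12pt]{article}
\usepackage[a4paper,total={17cm,25cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tdfa}{\text{\scshape\mdseries\rmfamily {\footnotesize 2}dfa}}
\newcommand{\G}{\varGamma}
\newcommand{\zero}{\mathbf{0}}

\title{From two sighted heads to one:\\ no recursive bound, for any number of heads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapoutsis showed that a two-way deterministic finite automaton can grow
non-recursively when its $k+1$ heads are reduced to $k$. We show that no
head has to be removed. For every $k\ge1$, the growth is already
non-recursive when $k+1$ heads, of which two can read the input, are
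replaced by $k+1$ heads of which one can, even if the new heads sense each
other. The main step is a separation of these two models. In particular,
for every $k$, automata with $k+1$ heads recognize more languages than
automata with one head and $k$ counters bounded by the input length.
\end{abstract}

\section{Introduction}

Call a head of a two-way deterministic finite automaton \emph{blind} if it
recognizes only the endmarkers, and \emph{sighted} otherwise. Write
$\tdfa_h$ for an automaton with $h$ heads, and $\tdfa_{h,e}$ for one in
which at most $e$ of the $h$ heads are sighted. A blind head is a counter
that is bounded by the input length and can be tested for both of its
extreme values. Between two consecutive levels of the head hierarchy lies a
well-known chain of language classes (see~\cite{hkm09}):
\begin{equation}\label{eq:chain}
\tdfa_k\;\subseteq\;k\text{ pebbles}\;\subseteq\;k\text{ bounded counters}
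\;\subseteq\;\tdfa_{k+1,1}\;\subseteq\;\tdfa_{k+1}.
\end{equation}
Monien~\cite{mo80} separated the two ends of this chain. Answering a question
of Kutrib~\cite{ku05}, Kapoutsis~\cite{ka04} proved that the descriptive
trade-off between them is non-recursive.

We prove that the last inclusion of~\eqref{eq:chain} is by itself strict,
and has a non-recursive trade-off, for every $k\ge1$. In fact the stronger
automaton needs only two sighted heads, and the weaker one may be
\emph{sensing}, that is, it may know which of its heads coincide. So the
trade-off
\[
\text{from}\quad\tdfa_{k+1,2}\quad\text{to}\quad\text{sensing }\tdfa_{k+1,1}
\]
is non-recursive. Compared with the deterministic theorem of~\cite{ka04},
this starts from a weaker model and ends in a stronger one. One more head
or one more sighted head in the target would make the trade-off recursive,
and so would a unary alphabet. Our languages are binary. We do not obtain
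the analogous result for nondeterministic targets.

The difficulty is that both models have $\Theta(n^{k+1})$ configurations on
inputs of length $n$, and on unary inputs $k+1$ sighted heads can do nothing
that blind ones cannot. A diagonalizing automaton must therefore simulate
opponents that have \emph{more} configurations than it has itself. Ours
does so with the help of tables, which are written in the input in a way
that a single sighted head can rarely exploit.
Section~\ref{sec:framework} states the results and reduces them to three
simulations, which occupy Sections~\ref{sec:first}--\ref{sec:third}.

\paragraph{Related work.}
The closest earlier result is due to \v{D}uri\v{s} and Galil~\cite{duga82}:
two heads can do more than one head and one counter. Their argument is
combinatorial and concerns a single counter. We know of no earlier proof
that the last inclusion of~\eqref{eq:chain} is strict for any $k\ge2$.
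Petersen~\cite{pe12} showed that $k+1$ heads are \emph{equivalent} to one
head and $k$ bounded counters on strictly bounded languages, and also that
$k$ pebbles are equivalent to $k$ sensing heads~\cite{pe97}. For
non-recursive trade-offs in general, see~\cite{ha80,ghk09}.

Several of our tools are borrowed. The passage from a separation to a
trade-off follows~\cite{ha80,ku05,ka04}, and closure under complement is
Sipser's~\cite{si80}. Classifying words by their effect on a two-way head
goes back to Shepherdson~\cite{sh59}. Skipping to the next time a head
meets a boundary is also the method of~\cite{pe12}. Our decomposition of
definable relations into boxes is a simple case of the Feferman--Vaught
technique~\cite{feva59}, and our marks play the part of the base of a
Rokhlin tower in ergodic theory.

\section{The framework}\label{sec:framework}

We write $[n]=\{0,\dots,n-1\}$. The symbols of a string $w$ are
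$w[0],w[1],\dots$, and digit $i$ of a number is its $i$th least significant
digit, counting from~$0$. A relation on the natural numbers is
\emph{Presburger} if it is first-order definable from addition. An integer
$k\ge1$ is fixed throughout.

\subsection{Sighted and blind heads}

The input is placed between endmarkers $\vdash$ and $\dashv$, which no head
may cross. All heads start on $\vdash$. A step changes the state and moves
at most one head by one position. It may depend on the state, on the
symbols under the sighted heads, on which heads are on which endmarkers,
and, if the automaton is sensing, on which heads coincide. The automaton
accepts if it reaches its final state.

A \emph{one-eyed automaton} is a sensing $\tdfa_{k+1,1}$ over $\{0,1\}$. It
can simulate any $\tdfa_k$: its blind heads mark the $k$ positions, and its
sighted head visits them to read the symbols. It can likewise use its blind
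heads as $k$ pebbles or $k$ bounded counters. We assume that every
configuration of a one-eyed automaton has a successor, and that the final
state is entered only with all heads on $\vdash$, after which the automaton
idles. This loses no generality.

\begin{lemma}[after Sipser~\cite{si80}]\label{lem:complement}
The languages of one-eyed automata are closed under complement.
\end{lemma}

\begin{proof}
The configurations that lead to the final one form a finite tree rooted at
it. A child of a configuration is specified by a state and a head move. A
one-eyed automaton can test each candidate by undoing that move, and can go
from a child to its parent by performing one step of the given automaton.
So it can traverse the tree depth first. It accepts iff it completes the
traversal without meeting the start configuration.
\end{proof}

\subsection{Decreasing the number of sighted heads}

Our main result is the following separation.

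\begin{theorem}\label{thm:separation}
For every $k\ge1$, some language over $\{0,1\}$ is recognized by a
$\tdfa_{k+1,2}$ but by no sensing $\tdfa_{k+1,1}$.
\end{theorem}

Measure automata by any computable size function for which the finitely
many automata of each type and of at most a given size can be listed
effectively.

\begin{theorem}\label{thm:tradeoff}
For every $k\ge1$, there is no recursive function $f$ such that every
$\tdfa_{k+1,2}$ of size at most $s$ that recognizes a cofinite subset of
$\{0,1\}^*$ has an equivalent sensing $\tdfa_{k+1,1}$ of size at most $f(s)$.
\end{theorem}

\begin{proof}
We use the first reduction of~\cite{ka04}. It is an algorithm that turns a
Turing machine $P$ into a unary $\tdfa_2$ $B_P$ that always halts. If $P$
loops on its own description, $B_P$ accepts nothing. Otherwise $B_P$
accepts all sufficiently long strings.

Let $U$ witness Theorem~\ref{thm:separation}. Let $A_P$ be the
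$\tdfa_{k+1,2}$ that runs $B_P$, treating $0$ and $1$ alike, accepts if
$B_P$ does, and otherwise rewinds its heads and runs $U$. If $P$ halts, the
language of $A_P$ is cofinite. If $P$ loops, it is the language of $U$,
which no one-eyed automaton recognizes. So, if $f$ existed, $P$ would loop
iff each one-eyed automaton of size at most $f(\mathrm{size}(A_P))$
disagreed with $A_P$ on some input. This condition is recursively
enumerable, while looping is not.
\end{proof}

Since $\tdfa_k$s translate effectively into one-eyed automata,
Theorem~\ref{thm:tradeoff} implies that the trade-off from $k+1$ to $k$
heads is non-recursive.

\subsection{Two auxiliary models}\label{sec:models}

We fix constants that depend only on $k$:
\[
r=3k+3,\qquad d=r^2,\qquad m=(k+1)r-1,\qquad g=1+d\,2^{3r}.
\]
Note that $d\ge3m+1$. The alphabet $\G$ has a \emph{blank} symbol and one
symbol for each combination of a \emph{level} in $\{1,\dots,d\}$ with $3r$
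binary \emph{flags}. The blank has level $0$ and no flag set. We identify
$\G$ with $[g]$, the blank being~$0$.

\begin{definition}
A \emph{vector system} consists of a set $Q=[q_{\max}]$, $q_{\max}\ge3$, and,
for all $N\ge1$ and $\gamma\in\G$, a function $G_\gamma$ from the set
$Q\times[N]^k$ of \emph{points} to itself. We require that $G_\gamma(x)=y$
be a Presburger relation in $x,y,N$, and that every $G_\gamma$ fix the
\emph{sink} $(2,\zero)$.

The \emph{run} on $w\in\G^N$ starts at $(0,\zero)$, and each point $(q,z)$
in it is followed by $G_{w[z_1]}(q,z)$. The system accepts $w$ if the run
contains $(1,\zero)$.
\end{definition}

The second model has $k$ registers $z_1,\dots,z_k$, each with $d$ digits in
some base $\nu$. Cut each register into $r$ \emph{blocks} of $r$ consecutive
digits, numbered from the least significant. For $j\in[r]$, the $j$th blocks
of all registers form \emph{slice} $j$. The lowest digits of the $r$ blocks
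of $z_1$ form the \emph{header}. The other $kr-1$ digits of slice $j$ form
\emph{index} $j$. The header and one index have $m$ digits together.

\begin{definition}
A \emph{table machine} consists of a base $\nu$, which is a positive
multiple of $g$, and \emph{tables}
$\tau_0,\dots,\tau_{3r-1}:[\nu]^m\to[\nu]^m$. Its input is a string
$w\in\G^N$, where $N=\nu^d$. Starting with all registers zero, it repeats
this \emph{cycle}:
\begin{enumerate}
\item If $z=(g,0,\dots,0)$, accept.
\item Add the symbol $w[\nu\lfloor z_1/\nu\rfloor]\in[g]$ to digit $0$ of $z_1$.
\item For $\sigma=0,\dots,3r-1$: apply $\tau_\sigma$ to the $m$ digits of
the header and of index $\sigma\bmod r$.
\end{enumerate}
We consider only machines in which Step~2 never causes a carry. The input
is \emph{sparse} if $w[i]$ is blank whenever $\nu\nmid i$.
\end{definition}

Strings over $\G$ are presented to automata in binary. Let
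$\mathtt a,\mathtt b,\#,\$$ stand for the four two-bit strings. A \emph{code}
$C$ is given by distinct words $u_0,\dots,u_{g-1}\in\{\mathtt a,\mathtt b\}^*$
of equal length. It replaces each symbol $\gamma$ by the \emph{cell}
\[
C(\gamma)=\#\,u_0\,\$\,u_1\,\$\cdots\$\,u_{g-1}\,\$\,u_\gamma .
\]
The last factor $u_\gamma$ is the \emph{payload} of the cell.

\subsection{Proof outline}

Theorem~\ref{thm:separation} follows from three simulations.

\begin{lemma}\label{lem:first}
For every one-eyed automaton $M$ there are a code $C$ and a vector system
$S$ such that, for all nonempty $w\in\G^*$, $M$ accepts $C(w)$ iff $S$
accepts $w$.
\end{lemma}

\begin{lemma}\label{lem:second}
For every vector system $S$ there is a table machine $T$ that agrees with
$S$ on every sparse input of $T$.
\end{lemma}

\begin{lemma}\label{lem:third}
There is a $\tdfa_{k+1,2}$ $U$ with the following property. Every table
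machine $T$ has a sparse input $w_T$ such that, for every code $C$, $U$
accepts $C(w_T)$ iff $T$ accepts $w_T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Suppose a one-eyed automaton recognizes the language of $U$. By
Lemma~\ref{lem:complement}, some one-eyed $M$ recognizes its complement.
Obtain $C$ and $S$ from $M$, then $T$ from $S$, then $w_T$ from $T$. By the
three lemmas, $M$ accepts $C(w_T)$ iff $U$ does, a contradiction.
\end{proof}

Lemma~\ref{lem:second} is the heart of the proof. A vector system has
$|Q|N^k$ points, for an arbitrarily large $|Q|$, whereas the registers of a
table machine take only $N^k$ values.

\section{The first simulation}\label{sec:first}

We prove Lemma~\ref{lem:first}. Let $M$ have $s$ states.

\paragraph{The code.}
Let $u\in\{\mathtt a,\mathtt b\}^{p/2}$, so that $u$ has $p$ bits. Start $M$
in some state with its sighted head on the first or the last bit of $u$.
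Let it run \emph{freely}, by pretending that no blind head is ever on an
endmarker or at the position of another head. Within $sp$ steps one of two
things happens.
\begin{itemize}
\item The sighted head \emph{exits} $u$. We record the side, the state, and
the displacement $\delta\in\mathbb Z^k$ of the blind heads.
\item The pair of state and sighted position repeats for the first time,
say at steps $t_1<t_2$. Then the head is \emph{trapped}. We record this
fact and the displacement $\delta$ of the blind heads between the two steps.
\end{itemize}
In both cases $\|\delta\|_1\le sp$. The \emph{signature} of $u$ is the list
of the records for all $2s$ ways to start. There are at most
$((2s+1)(2sp+1)^k)^{2s}$ signatures, but $2^{p/2}$ words. So for a large
even $p$ we can pick distinct words $u_0,\dots,u_{g-1}$ with the same
signature. They define $C$. Let $\ell$ be the length of a cell.

\paragraph{The accelerated run.}
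A configuration on $C(w)$ is \emph{near} if the sighted head is on an
endmarker, or if some blind head is within distance $2sp$ of an endmarker
or of another head. Otherwise it is \emph{far}.

From a far configuration $c$ whose sighted head is on the first or last bit
of a payload, we define a \emph{jump}. If the record says that the head
exits, we go to the configuration at the exit. If it says that the head is
trapped, we go to the configuration $c+\delta$, in which the blind heads are
displaced by $\delta$ and nothing else is changed. A jump does not depend on
which payload is present.

Since $c$ is far, $M$ does run freely for $sp$ steps, both from $c$ and from
$c+\delta$. So an exit jump is a piece of the true run. In the trapped case,
$t_2$ steps from $c$ and $t_1$ steps from $c+\delta$ lead to the same
configuration, where $t_1<t_2$ are the times for the payload actually
present. Hence $M$ accepts after a jump iff it accepts before it, and then
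in strictly fewer steps.

The \emph{accelerated run} jumps whenever it can, and otherwise takes an
ordinary step of $M$. By the above, it reaches the final configuration iff
$M$ accepts.

Follow the accelerated run from a near configuration, with the sighted head
in cell $i$, up to the next near configuration. The only moves that depend
on $w$ are the first one and those made with the sighted head strictly
inside a payload. But a move from a far configuration never \emph{enters}
the interior of a payload, because at either end of the payload the run
jumps. So all these moves take place in cell $i$. Therefore \emph{the next
near configuration on $C(w)$ is the same as on the periodic input
$C(w[i])^N$}, where $N=|w|$. If the sighted head starts on an endmarker, the
next near configuration does not depend on the symbols of $w$ at all.

\paragraph{The vector system.}
On the input $C(\gamma)^N$, describe a configuration by a \emph{mode} and a
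vector. The mode is the state together with the offset of the sighted head
in its cell. The vector lists the number of that cell and the positions of
the blind heads. (Here $\vdash$ ends cell $-1$ and $\dashv$ begins cell
$N$.) In a far configuration, the accelerated move sets a new mode and adds
a constant vector, both determined by the old mode. If we iterate this
rule, the modes are eventually periodic, so the result of $t$ iterations is
a Presburger function of $t$ and the starting configuration. The successor
of a near configuration is found by taking one ordinary step and then the
least $t\ge0$ whose iterate is near. Hence ``the next near configuration on
$C(\gamma)^N$'' is a Presburger partial function, with $N$ as a parameter.

It remains to write near configurations as points. Every tape position is
$\ell z+o$ with $0\le o\le\ell+1$, where $z\in[N]$ is the number of its cell
and the endmarkers now count as parts of the cells next to them. If the
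sighted head is on an endmarker, let $z_1,\dots,z_k$ be the cells of the
blind heads. Otherwise, omit the first blind head that is within $2sp$ of an
endmarker or of another head. Let $z_1$ be the cell of the sighted head, and
$z_2,\dots,z_k$ the cells of the remaining blind heads. In both cases a
bounded amount of further information determines the configuration, and we
put it into the component $q$. This encoding is Presburger. We number the
values of $q$ so that the start and final configurations become $(0,\zero)$
and $(1,\zero)$, and we reserve $q=2$ for the sink.

Let $G_\gamma(x)$ encode the next near configuration after $x$ on
$C(\gamma)^N$. If there is none, or if $x$ encodes no configuration, let it
be the sink. The run of this system on $w$ lists the near configurations of
the accelerated run on $C(w)$, followed by sinks if the list is finite. This
proves Lemma~\ref{lem:first}.\qed

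\section{The second simulation}\label{sec:second}

We prove Lemma~\ref{lem:second}. Fix $S$, and put
\[
K=12g|Q|,\qquad t=K^2 .
\]
The base $\nu$ will be a sufficiently large multiple of $g$, and $N=\nu^d$.
In this section, \emph{the constants in $O(\cdot)$ may depend on $S$ and $k$,
but not on $\nu$.} We first select a small set of points that the run visits
regularly. We then show how to store these points, and how to pass from one
to the next within the space available.

\paragraph{Tame relations.}
Cut every natural number into $r$ blocks of $r$ digits in base $\nu$,
letting the most significant block be unbounded. Slice $j$ of a tuple $z$,
denoted $z^{(j)}$, is the tuple of the $j$th blocks. A \emph{box} is a set of
tuples given by $r$ arbitrary conditions, one on each slice. A relation is
\emph{tame} if it is a union of $O(1)$ boxes.

The intersection of two boxes is a box, a projection of a box is a box, and
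the complement of a box is a union of $r$ boxes. Hence a fixed first-order
formula applied to tame relations defines a tame relation. Addition is tame,
with one box for each pattern of carries between blocks, and $\{N\}$ is a
box. So the graph of each $G_\gamma$ is tame. Moreover, every tame relation
is a \emph{disjoint} union of $O(1)$ boxes: in each slice, pass to the atoms
of the Boolean algebra generated by the $O(1)$ conditions.

Let $W=[\nu^r]^k$ be the set of possible slices of a vector in $[N]^k$.

\paragraph{The marks.}
A point $(q,z)$ is \emph{special} if $\nu\mid z_1$. On a sparse input, the
run applies $G_0$ at every other point. Choose independent, uniformly random
functions $\eta_*:Q\to\mathbb Z_K$ and $\eta_j:W\to\mathbb Z_K$, and set
\[
\eta(q,z)=\eta_*(q)+\sum_{j\in[r]}\eta_j(z^{(j)}).
\]
The values of $\eta$ are uniform and pairwise independent. Call a point $x$
a \emph{mark} if
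\begin{enumerate}
\item[(a)] $x$ is special, or
\item[(b)] $\eta(x)=0$, or
\item[(c)] the points $x,G_0x,\dots,G_0^{t-1}x$ are distinct and $\eta$
vanishes at none of them.
\end{enumerate}
A fraction $1/\nu\le1/K$ of the points satisfy~(a). A given point
satisfies~(b) with probability $1/K$. The number of zeros of $\eta$ among $t$
distinct points has mean $K$ and variance at most $K$, so by Chebyshev's
inequality (c) holds with probability at most $1/K$. We can therefore fix
$\eta$ so that the number of marks is at most
\begin{equation}\label{eq:marks}
\frac{3}{K}\,|Q|\,N^k=\frac{N^k}{4g}.
\end{equation}
For every choice of $\eta$, its zero set is a union of at most $|Q|K^r$
boxes. So the set of marks is tame.

\emph{If a sequence $y,G_0y,G_0^2y,\dots$ contains a mark, then one of its
first $t$ terms is a mark.} Indeed, suppose none of them is. They are then
distinct, since otherwise the sequence would contain no other points. Also
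$\eta$ vanishes at none of them. So $y$ satisfies~(c), a contradiction.

For a mark $x$ and a symbol $\gamma$, put $y=G_\gamma x$ if $x$ is special
and $y=G_0x$ if it is not. Let $F_\gamma(x)$ be the first mark among
$y,G_0y,\dots$, or the sink if there is none. Only $t$ terms matter, so the
graph of $F_\gamma$ is tame. On a sparse input $w$, start from $(0,\zero)$
and repeatedly pass from $(q,z)$ to $F_{w[z_1]}(q,z)$. This lists the marks
of the run, followed by sinks if the list is finite. As $(1,\zero)$ is a
mark, it is reached iff $S$ accepts $w$. Each cycle of $T$ will perform one
such application of $F$.

\paragraph{The keys.}
For each $\gamma$, split the graph of $F_\gamma$ into $O(1)$ disjoint
nonempty sets of the form
\[
\bigl\{\,((q,z),(q',z')) \;:\; (z^{(j)},z'^{(j)})\in R_j\text{ for all }j\in[r]\,\bigr\},
\]
with $q,q'$ fixed. A \emph{key} $\kappa$ is such a set together with its
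$\gamma$. Because $F_\gamma$ is a function and the set is a nonempty product,
each $R_j$ is the graph of a function $\varphi_{\kappa,j}$ from some
$D_{\kappa,j}\subseteq W$ onto some $I_{\kappa,j}\subseteq W$. Thus, once the
key is known, $F_\gamma$ acts on each slice separately. For each $\gamma$,
the sets $\{q\}\times\prod_jD_{\kappa,j}$ partition the marks. By
\eqref{eq:marks},
\begin{equation}\label{eq:volume}
\sum_{\kappa\text{ with symbol }\gamma}\;\prod_{j\in[r]}|D_{\kappa,j}|\;\le\;\frac{N^k}{4g}.
\end{equation}

\paragraph{The chunks.}
Let $\rho=\nu^{kr-1}$ be the number of values of an index, so that
$|W|=\nu\rho$ and $N^k=\nu^r\rho^r$. Let $W_0\subseteq W$ consist of the
$\rho$ slices whose first component is divisible by $\nu$. A point is
special iff its slice $0$ lies in $W_0$.

For each $j$, the set $W_0$ and all the sets $D_{\kappa,j}$ and
$I_{\kappa,j}$ generate a partition of $W$ into $O(1)$ \emph{classes}. Cut
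every class into \emph{chunks} of exactly $\rho$ elements, plus at most one
smaller chunk. Within each chunk, number the elements by values of an
index. A union $Y$ of classes consists of at most $|Y|/\rho+O(1)$ chunks,
and $|Y|/\rho\le\nu$. So, if $Y_j$ is a union of classes for slice $j$, the
number of ways to choose one chunk from each of $Y_0,\dots,Y_{r-1}$ is at
most
\begin{equation}\label{eq:chunks}
\rho^{-r}\prod_{j\in[r]}|Y_j|\;+\;O(\nu^{r-1}).
\end{equation}

We now have two descriptions of a slice. The \emph{plain} one consists of
the lowest digit of its first component, and the other digits as an index.
The \emph{packed} one consists of its chunk, and its number in the chunk as
an index. The \emph{label} of a mark $(q,z)$ is $q$ together with the chunks
of its $r$ slices. The label and a symbol $\gamma$ determine the key that
applies. By \eqref{eq:volume} and~\eqref{eq:chunks}, for large $\nu$ the
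number of labels is at most
\[
\frac{\nu^r}{4g}+O(\nu^{r-1})\;\le\;\frac{\nu^r}{2g}.
\]

\paragraph{The registers.}
At the start of each cycle the registers of $T$ represent a mark $(q,z)$, as
follows.
\begin{itemize}
\item If the mark is special, they hold $z$ itself, except that digit $0$ of
$z_1$, which is zero, is replaced by $gq$.
\item Otherwise they hold the $r$ packed indices, and the header holds a
name for the label. As names we use header values whose digit $0$ is a
multiple of $g$ and at least $g|Q|$. There are
$(\nu/g-|Q|)\nu^{r-1}\ge\nu^r/(2g)$ such values for large $\nu$, which is
enough.
\end{itemize}
The initial contents represent $(0,\zero)$, and Step~1 accepts exactly when
$(1,\zero)$ is represented. Since digit $0$ is a multiple of $g$, Step~2
records a symbol $\gamma$ in the header, without carry or loss of
information. If the mark is special, $\gamma$ is its true symbol $w[z_1]$.
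If it is not, $\gamma$ is meaningless, but then $F_\gamma$ does not depend on
$\gamma$ at this mark.

\paragraph{The tables.}
The $3r$ updates of Step~3 form three passes over the slices. For each pass
we say what information the header carries, and we count its possible
values at any one moment.

\emph{First pass.} If the mark is special, update $j$ changes the description
of slice $j$ from plain to packed. The header carries $q$, $\gamma$, and one
digit or one chunk for each slice. Slice $0$ lies in $W_0$, so it allows
$O(1)$ possibilities, and every other slice allows $\nu+O(1)$. This makes
$O(\nu^{r-1})$ values. If the mark is not special, the indices stay as they
are and the header carries the label and $\gamma$. This makes at most
$\nu^r/2$ further values.

\emph{Second pass.} All slices are now packed, and the header determines the
key $\kappa$. Update $j$ replaces the packed description of $z^{(j)}$ by that
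of $\varphi_{\kappa,j}(z^{(j)})$. The header carries $\kappa$ and one chunk
for each slice. The chunk lies in $I_{\kappa,j}$ if slice $j$ has been
treated, and in $D_{\kappa,j}$ if it has not. As
$|I_{\kappa,j}|\le|D_{\kappa,j}|$, the bounds \eqref{eq:volume}
and~\eqref{eq:chunks} show that this makes at most
\[
\sum_\kappa\Bigl(\rho^{-r}\prod_{j\in[r]}|D_{\kappa,j}|+O(\nu^{r-1})\Bigr)
\;\le\;\frac{\nu^r}{4}+O(\nu^{r-1})
\]
values. The last update also replaces $\kappa$ by its component $q'$. This
leaves the label and the packed indices of $F_\gamma(q,z)$.

\emph{Third pass.} The chunk of slice $0$ shows whether the new mark is
special. If so, update $j$ changes slice $j$ from packed to plain. Otherwise
the label and the indices are kept. The count is as in the first pass.

For large $\nu$, each count is at most $\nu^r$. So at each moment we can
name the possible pieces of information by distinct header values, using
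the names prescribed above at the beginning and at the end of Step~3. In
every update, the new header and the new index $j$ are functions of the old
header and the old index $j$. These functions, extended arbitrarily, are the
tables $\tau_\sigma$. They do not depend on $w$. This proves
Lemma~\ref{lem:second}.\qed

\section{The third simulation}\label{sec:third}

We prove Lemma~\ref{lem:third}.

\paragraph{The input.}
Given $T$, define $w_T\in\G^N$ as follows. If $\nu\nmid i$, then $w_T[i]$ is
blank. Otherwise its level is the largest $j\le d$ with $\nu^j\mid i$, and its
flag $\sigma$ is set iff
\[
(\text{digits }1,\dots,m\text{ of }i)\;=\;
\tau_\sigma(\text{digits }m+1,\dots,2m\text{ of }i).
\]

\paragraph{The automaton.}
$U$ has sighted heads $H_0,H_1$ and blind heads $H_2,\dots,H_k$. A sighted
head rests at the beginning of a cell, and its \emph{value} is the number of
that cell. The value of a blind head is its distance from $\vdash$. Between
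operations, $H_0$ has value $0$ and $H_i$ has value $z_i$ for $i\ge1$. The
Appendix shows that $U$ can do the following on $C(w_T)$, with a finite
control that depends only on $k$.
\begin{enumerate}
\item[(R)] It can find the symbol of $\G$ encoded at either sighted head,
and move any head one unit up or down.
\item[(D)] Suppose $H_0$ is a multiple of $\nu^j$, where $j<d$, and consider
digit $j$ of $H_0$ and digits $0,\dots,j$ of $H_1$. It can clear any of these
digits, or move the contents of one into another that is zero.
\item[(P)] If $H_0=0$, it can apply any fixed permutation to the $kd$ digits
of $H_1,\dots,H_k$.
\end{enumerate}

Step~1 of a cycle compares the values with constants. For Step~2, $U$ moves
$H_1$ left to the nearest non-blank cell, counting the distance with $H_0$,
and reads the symbol $\gamma$ there. It then returns both heads and moves
$H_1$ another $\gamma$ cells to the right.

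To apply $\tau_\sigma$ in Step~3, $U$ proceeds as follows.
\begin{enumerate}
\item By (P), bring the $m$ affected digits to positions $m+1,\dots,2m$ of $H_1$.
\item For $i=0,\dots,m$, move digit $i$ of $H_1$ into digit $d-1-i$ of $H_0$.
Now $H_1$ is a multiple of $\nu^{m+1}$ and $H_0$ is a multiple of $\nu^{d-1-m}$.
\item Move $H_1$ right until it is on a cell with flag $\sigma$. Exactly one
of the $\nu^{m+1}$ cells starting at its position has this flag. So digit $0$
is zero again, digits $1,\dots,m$ hold the value of $\tau_\sigma$, and the
higher digits are unchanged.
\item Clear digits $m+1,\dots,2m$ of $H_1$, and move digits $1,\dots,m$ there.
\item Undo operation 2 in reverse order, and then undo the permutation.
\end{enumerate}
Every use of (D) is permitted, because $d-1-m\ge2m$. Hence $U$ on $C(w_T)$
simulates $T$ on $w_T$ cycle by cycle, and accepts iff $T$ does. Nothing in
$U$ depends on $\nu$, on the tables, or on the code. This proves
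Lemma~\ref{lem:third}, and with it Theorems~\ref{thm:separation}
and~\ref{thm:tradeoff}.\qed

\section{Conclusion}

For any number of heads greater than one, a second sighted head adds both
recognizing power and non-recursive succinctness to deterministic two-way
automata. In particular, the last inclusion of~\eqref{eq:chain} is strict
for every $k$.

Two natural extensions are not proved here. One is that $e+1$ sighted heads
beat $e$, for $2\le e\le k$ and $k+1$ heads in total. The other is the
separation from nondeterministic one-eyed automata. In both cases
Lemma~\ref{lem:first} is the first obstacle: two sighted heads can compare
payloads, and a nondeterministic head can record the position of a guessed
bit of a payload with a blind head.

\appendix
\section*{Appendix}

\paragraph{Reading cells (R).}
A sighted head moves to a neighbouring cell by scanning for the next $\#$,
two bits at a time. Its value is $0$ iff $\vdash$ lies immediately to its
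left. To read its cell, $U$ compares the payload with each of the $g$ words
$u_0,\dots,u_{g-1}$ listed in the cell of the other sighted head. Both heads
then return to their $\#$'s. Blind heads move by single positions, and the
tape is long enough for all values in $[N]$.

\paragraph{Moving digits (D).}
It suffices to test the digits in question for zero, and to increase or
decrease them by one within $[\nu]$. The cells of level at least $i$ are
exactly the multiples of $\nu^i$. So, if a sighted head is on a multiple of
$\nu^i$, its digit $i$ is zero iff the level there exceeds $i$. The digit is
increased or decreased by going to the next or previous cell of level at
least $i$. This handles digit $j$ of $H_0$.

For digit $i\le j$ of $H_1$, first move $H_1$ left until its level is at
least $i$, moving $H_0$ right in step. This takes fewer than $\nu^i$ moves.
Operate on the digit as just described. Then move $H_0$ left until its level
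is at least $i$, moving $H_1$ right in step. Since $H_0$ started on a
multiple of $\nu^i$, this restores $H_0$ and the lower digits of $H_1$.

\paragraph{Permuting digits (P).}
Let $H_0=0$. By (D), any two digits of $H_1$ can be exchanged, with digit
$d-1$ of $H_0$ as temporary storage. To \emph{pour} one head into another is
to decrease the first and increase the second until the first is zero. Three
pours through $H_0$ exchange the values of $H_1$ and a blind head $H_i$. So
the digits within any one head can be permuted freely.

It remains to exchange digit $0$ of $H_1$ with digit $0$ of a blind head
$H_i$. Pour $H_i$ into $H_0$. Move $H_1$ left to a non-blank cell, increasing
$H_i$ in step. Move $H_0$ left to a non-blank cell, increasing $H_1$ in step.
Finally pour $H_i$ into $H_0$, and then $H_0$ into $H_i$. These exchanges
generate all permutations of the $kd$ digits.

\end{document}
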